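\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[parfill]{parskip}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\cv}{\mathcal V}
\newcommand{\cp}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\fii}{\mathfrak f}
\newcommand{\sur}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\sep}{Sep}
\DeclareMathOperator{\mix}{Mix}

\newtheorem{theorintro}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{mquestion}{Motivating Question}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

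\title{Hyperbolic graphs of curves on infinite-type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all infinite-type surfaces whose mapping class group acts with a loxodromic element on a Gromov hyperbolic graph of curves, and all those for which there can be two independent loxodromics. We also show that an invariant set of curves, with edges given by small intersection number, spans a hyperbolic graph exactly when it has no two disjoint witnesses. In that case the hyperbolicity constant is universal. No assumption is made on the space of ends.
\end{abstract}
\maketitle

\section{Introduction}

The curve graph of a finite-type surface is useful because it is hyperbolic and many mapping classes act on it loxodromically \cite{MM1}. This article determines which infinite-type surfaces have a graph with these two properties.

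A \emph{graph of curves} is a connected graph whose vertices are isotopy classes of essential simple closed curves. Actions of $\mcg(S)$ on such graphs are always the ones induced by the action on curves. Durham, Fanoni and Vlamis \cite{DFV} introduced the finite-invariance index $\fii(S)$. It measures the size of the finite invariant collections of disjoint closed proper subsets of $\Ends(S)$, and is infinite by convention when the genus is finite and positive. They proved that $\mcg(S)$ has unbounded orbits on some graph of curves if $\fii(S)\ge4$, and on none if $\fii(S)=0$. They obtained hyperbolicity only under further hypotheses.

\begin{mquestion}
For which infinite-type surfaces does $\mcg(S)$ act on a hyperbolic graph of curves with loxodromic elements?
\end{mquestion}

The answer involves two topological notions. A curve is \emph{anchored} if some compact subset of $S$ meets all of its images under homeomorphisms. A \emph{funnel with flux} is, roughly, a neighborhood of an end that can be shifted into itself by an amount that cannot be absorbed (Definition~\ref{def:funnel}).

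\begin{mthm}
Let $S$ be any surface of infinite type.
\begin{enumerate}
\item $\mcg(S)$ acts on a hyperbolic graph of curves with two independent loxodromic elements if and only if $S$ has an anchored curve.
\item $\mcg(S)$ acts on a hyperbolic graph of curves with a loxodromic element if and only if $S$ has an anchored curve or a funnel with flux.
\end{enumerate}
\end{mthm}

Every surface with $\fii(S)\geq4$ has an anchored curve. So do some surfaces of lower index, including one of index $1$. This disproves \cite[Conjecture 9.1]{DFV}; see Corollary~\ref{cor:conj}.

\begin{Rem}
An unbounded cobounded action on a hyperbolic graph has a loxodromic element \cite[\S3]{CCMT}, and the graphs in our proof have one orbit of vertices. Thus (2) also characterizes the existence of an unbounded hyperbolic graph of curves with finitely many orbits of vertices. We do not classify unbounded actions without loxodromics.
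\end{Rem}

\subsection{Motivation and context}

Hyperbolicity has so far been proved one family of graphs at a time. It is known for the graphs $\sep_2(S,\cp)$ of \cite{DFV} when $\cp$ consists of singletons, and for graphs of nonseparating curves \cite{AV,Ras}. Recently, Bar-Natan, Qing and Rafi \cite{BQR} introduced anchored curves under the name \emph{non-peripheral}. They proved that these span an unbounded hyperbolic subgraph of the curve graph when $S$ is stable, $\mcg(S)$ is generated by a coarsely bounded set, and their end-complexity satisfies $\zeta(S)\geq5$. They also report work of Qing and Thomas on some cases of lower complexity. In the negative direction, Lanier and Loving \cite{LL} proved the conjecture of \cite{DFV} for surfaces without nondisplaceable compact subsurfaces.

Horbez, Qing and Rafi \cite{HQR} constructed a nonelementary action on a hyperbolic space from any nondisplaceable finite-type subsurface. Their space cannot in general be replaced by a graph of curves, as the plane minus a Cantor set shows \cite[\S9]{DFV}. We will see that it can be when there is an anchored curve.

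In finite type there is a general principle. Masur and Schleimer \cite{MS} observed that two disjoint witnesses obstruct hyperbolicity, and Vokes \cite{Vok} proved the converse for a large class of graphs; see also \cite{Kop}. Her constants depend on the surface, so the result does not pass to infinite type by exhaustion.

\subsection{Discussion of results}

We first complete the statement of the Main Theorem. Let $Y$ be a subsurface with connected boundary and $x$ an end of $Y$. An \emph{$x$-translate} of $Y$ is its image under a homeomorphism of $S$ fixing $x$. A \emph{slab} is the region between two $x$-translates, one lying in the interior of the other. By the classification of surfaces, the homeomorphism types of slabs form a commutative semigroup $M$ under stacking.

\begin{Def}\label{def:funnel}
The subsurface $Y$ is a \emph{funnel} at $x$ if its $x$-translates form a neighborhood basis of $x$ and either
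\begin{enumerate}[(i)]
\item $x$ is fixed by $\mcg(S)$, or
\item the orbit of $x$ has two elements and a homeomorphism exchanges the sides of $\partial Y$.
\end{enumerate}
It has \emph{flux} if there is $s\in M$ such that $ks+r\neq r$ for all $k\geq1$ and all $r\in M$.
\end{Def}

For example, half of the Jacob's ladder surface is a funnel with flux: take $s$ of genus one. The definition is modeled on stable neighborhoods \cite{MR1}, translatable surfaces \cite{SC} and handle shifts \cite{APV}.

Our second result decides which of the natural graphs are hyperbolic. Let $\cv$ be a nonempty set of curves, invariant under compactly supported homeomorphisms. Let $\Gamma(\cv)$ be the graph on $\cv$ in which two curves are adjacent if their intersection number is at most $4$. A \emph{witness} for $\cv$ is a compact $\pi_1$-injective subsurface, not a disk or a pair of pants, off which no curve of $\cv$ can be isotoped.

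\begin{theorintro}\label{thm:uniform}
There is a universal constant $\delta$ with the following property. For every infinite-type surface $S$ and every such $\cv$, the graph $\Gamma(\cv)$ is connected. If $\cv$ has no two disjoint witnesses, then $\Gamma(\cv)$ is $\delta$-hyperbolic. Otherwise $\bz^2$ embeds quasi-isometrically in $\Gamma(\cv)$.
\end{theorintro}

Applied to the anchored curves, this answers the question of \cite{BQR} of when they span a hyperbolic graph, with edges understood as above.

Now let $\cp$ be a finite collection of at least four disjoint nonempty closed sets of ends. The vertices of $\sep_2(S,\cp)$ are the separating curves that split no member of $\cp$ and have at least two members on each side. Adjacency is disjointness, or intersection number at most $2$ if $|\cp|=4$. Let $\mix(S,\cp)$ be the graph, with the same adjacency, on the separating curves each side of which \emph{meets} at least two members of $\cp$. The two graphs agree when $\cp$ consists of singletons.

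\begin{theorintro}\label{thm:sep}
Let $S$ have finite or infinite type.
\begin{enumerate}
\item $\sep_2(S,\cp)$ is hyperbolic if and only if at least three members of $\cp$ are singletons.
\item $\mix(S,\cp)$ is always connected and hyperbolic, and some compactly supported mapping classes act on it loxodromically.
\end{enumerate}
In both parts the hyperbolicity constant is independent of $S$ and $\cp$.
\end{theorintro}

Part (1) answers the question in \cite[\S5.3]{DFV}. In finite type, and without uniformity, it can also be deduced from \cite{MS,Vok}. By part (2), every invariant collection $\cp$ certifying $\fii(S)\ge4$ gives an explicit uniformly hyperbolic graph with an unbounded action.

\subsection{Outline}

We prove the two directions of the Main Theorem in \S\ref{sec:negative} and \S\ref{sec:positive}. The main point is that commutativity of $M$ is incompatible with independent loxodromics. In \S\ref{sec:roses} we prove a slim triangles lemma for surgery on embedded roses, which uses only that a given family of subsurfaces is pairwise intersecting. The surgery is Hatcher's \cite{Hat}, used to prove uniform hyperbolicity in \cite{CRS,HPW}. Stopping it when the surface has been cut into small pieces is in the spirit of the balanced curves of Jia and Webb \cite{JW}. We deduce Theorem~\ref{thm:uniform} in \S\ref{sec:uniform} and Theorem~\ref{thm:sep} in \S\ref{sec:sep}, and treat index one in \S\ref{sec:low}.

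\section{Conventions and standard definitions}

The surface $S$ is connected and orientable, has no boundary, and has nonabelian fundamental group. We write $E=\Ends(S)$ and $G=\mcg(S)$, and $G_x$ for the stabilizer of an end $x$. Homeomorphisms preserve orientation. A \emph{translate} is an image under a homeomorphism of $S$.

A \emph{subsurface} $Y$ is connected, is closed as a subset of $S$, and has compact boundary. It need not be compact or essential. Its ends form a clopen set $Y^*\subset E$, and every clopen subset of $Y^*$ is the set of ends of a subsurface of $Y$ with connected boundary. The \emph{sides} of a separating curve are the two subsurfaces it bounds. We freely use the classification of surfaces \cite{Ric} and the change of coordinates principle \cite[\S1.3]{FM}.

An isometry is \emph{loxodromic} if it has positive translation length. On a hyperbolic graph it then acts with north--south dynamics, fixing two boundary points $g^\pm$. Two loxodromics are \emph{independent} if they share no fixed point. A hyperbolic graph satisfies the \emph{four-point condition}: for some $\delta$, the two largest of the sums
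\[
d(y_0,y_1)+d(y_2,y_3),\quad d(y_0,y_2)+d(y_1,y_3),\quad d(y_0,y_3)+d(y_1,y_2)
\]
always differ by at most $\delta$.

Let $W$ be a $\pi_1$-injective finite-type subsurface that carries a pseudo-Anosov map or is an essential annulus. A curve that cannot be isotoped off $W$ has a projection to the curve graph $\cc(W)$. Two such curves meeting at most four times have projections at distance bounded in terms of $W$. Pseudo-Anosov maps of $W$, or the Dehn twist in the annular case, are loxodromic on $\cc(W)$. See \cite{MM1,MM2}.

\section{Surfaces without anchored curves}\label{sec:negative}

Here we prove the ``only if'' directions of the Main Theorem.

For a subsurface $Y$ with connected boundary, let $X(Y)$ be the set of ends all of whose neighborhoods contain a translate of $Y$. It is closed and $G$-invariant, and
\begin{equation}\label{eq:limit}
\text{if $Y^*$ meets a closed $G$-invariant set $N\subset E$, then $X(Y)\subset N$.}
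\end{equation}
A separating curve that is not anchored has a side $Y$ with $X(Y)\neq\emptyset$. To see this, exhaust $S$ by compact subsurfaces $K_n$. One of the sides has, for every $n$, a translate $Y_n$ disjoint from $K_n$. After passing to a diagonal subsequence, for each $m$ almost all $Y_n$ lie in one component of $S\setminus K_m$. These components define an end in $X(Y)$.

In the next three statements, $G$ acts on a graph of curves $\Gamma$, and $Y$ is a side of a vertex with $X=X(Y)\neq\emptyset$. The distance between two translates of $Y$ means the distance in $\Gamma$ between their boundaries. The first lemma refines the idea of \cite[Proposition 4.1]{DFV}.

\begin{Lem}\label{lem:two}
If the orbits in $\Gamma$ are unbounded, then $|X|\leq2$ and $Y^*$ contains exactly one point $x$ of $X$. The $x$-translates of $Y$ form a neighborhood basis of $x$.
\end{Lem}

\begin{proof}
If $Y_0,Y_1,Y_2$ are disjoint translates, then a homeomorphism preserves $Y_0$ and exchanges $Y_1$ with $Y_2$. Hence $d(Y_0,Y_1)=d(Y_0,Y_2)$.

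Call a pair of disjoint translates \emph{free} if their union omits a point of $X$. Suppose $(Y_0,Y_1)$ and $(Y_0,Y_1')$ are free, omitting $z$ and $z'$. Choose translates $U,U'$ very near $z,z'$, equal if $z=z'$ and disjoint otherwise. Then
\[
d(Y_0,Y_1)=d(Y_0,U)=d(Y_0,U')=d(Y_0,Y_1').
\]
So in every chain of free pairs starting at $Y$, all steps have the same length $D$.

Suppose that $Y^*\cap X=\emptyset$ or $|X\setminus Y^*|\geq2$. Given a translate $Y'$, choose $z\in X\setminus Y^*$ and $z'\in X\setminus Y'^*$, and take $U,U'$ as above. Then $Y,U,U',Y'$ is a chain of free pairs, once a possible repetition is deleted. Thus $d(Y,Y')\le3D$ for all $Y'$, a contradiction.

So each translate contains a point of $X$ and omits at most one. A translate very near one point of $X$ omits any two other given points, so $|X|\leq 2$. Such a translate then contains exactly one point of $X$, and hence so does $Y$. Finally, a homeomorphism taking $Y$ very near $x$ must fix $x$.
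\end{proof}

Two nested pairs of $x$-translates with homeomorphic slabs differ by a homeomorphism of $S$. So the distance between nested $x$-translates is a function $\ell(s)$ of their slab $s\in M$. Every finite sequence in $M$ occurs as the sequence of slabs of a nested chain.

\begin{Prop}\label{prop:elementary}
Suppose $\Gamma$ is hyperbolic and $G$ has a loxodromic element. Then no two loxodromics are independent, and there is $s\in M$ with $\sup_n\ell(ns)=\infty$.
\end{Prop}

\begin{proof}
For an $x$-translate $Y'$, let $T(Y')$ be the set of vertices bounding $x$-translates in the interior of $Y'$. The intersection of any two of these nonempty sets contains a third. Let $\Omega\subset\partial\Gamma$ be the set of points lying in the closure of every $T(Y')$. It is $G_x$-invariant. As $G_x$ has index at most two, it contains a loxodromic $g$.

\emph{Claim 1: $\Omega$ contains $g^+$ or $g^-$.}

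Otherwise some $T(Y')$ avoids neighborhoods of both points. By north--south dynamics it is disjoint from $g^nT(Y')=T(g^nY')$ for large $n$, which is impossible.

\emph{Claim 2: $|\Omega|\leq3$.}

Suppose $\xi_0,\dots,\xi_3\in\Omega$ are distinct. Choose a nested chain $Y_0\supset\dots\supset Y_3$ with $Y_i$ near $\xi_i$ and at distance $R_i$ from a base vertex. The differences $R_{i+1}-R_i$ can be made arbitrarily large. Writing $\approx$ for equality up to an error independent of these choices, we have $d(Y_i,Y_j)\approx R_i+R_j$ for $i\ne j$.

Let $r,s,t$ be the three consecutive slabs. For a chain with slabs $s,r,t$, the sums in the four-point condition are approximately
\[
R_1+2R_2+R_3,\qquad R_0+R_2+\ell(r+t),\qquad 2R_0+R_1+R_3 .
\]
The first is much larger than the third, so $\ell(r+t)\approx R_1-R_0+R_2+R_3$. For a chain with slabs $r,t,s$, they are approximately
\[
R_0+2R_1+R_2,\qquad \ell(r+t)+R_1+R_3,\qquad R_0+R_2+2R_3 .
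\]
Now the third is much larger than the first, so $\ell(r+t)\approx R_0-R_1+R_2+R_3$. Hence $R_0\approx R_1$, a contradiction.

A finite set invariant under a loxodromic consists of its fixed points. So the square of every loxodromic of $G$ fixes the nonempty set $\Omega$ pointwise. This proves the first assertion.

\emph{Claim 3: if $\ell(ns)\le B$ for all $n$ and $\ell(u)>2B+\delta$, then $|\ell(u+s)-\ell(u)|\leq\delta$.}

The function $F(n)=\ell(u+ns)-\ell(u)$ satisfies $|F|\le B$. For a chain with slabs $ns,u,ns$ the three sums are $2\ell(ns)$, $2\ell(u+ns)$ and $\ell(u)+\ell(u+2ns)$, and the first is the smallest. So $|F(2n)-2F(n)|\leq\delta$. Therefore $|2^{-j}F(2^j)-F(1)|\leq\delta$ for all $j$, and the claim follows.

Suppose now that $\sup_n\ell(ns)<\infty$ for every $s\in M$. Given $n$, choose an $x$-translate $Y'$ in the interior of $Y\cap g^nY$. Let $s$ and $t$ be the slabs between $Y'$ and these two subsurfaces. By Claim 1 we can let $Y''\subset Y'$ tend to $g^+$ or $g^-$. If $u$ is the slab between $Y'$ and $Y''$, then $\ell(u)\to\infty$, and Claim 3 eventually gives
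\[
|d(Y,Y'')-d(g^nY,Y'')|=|\ell(u+s)-\ell(u+t)|\leq2\delta .
\]
But as $Y''$ tends to a fixed point of $g$, the left side is eventually at least $n\tau-C$. Here $\tau>0$ is the translation length of $g$, and $C$ does not depend on $n$. This is a contradiction for large $n$.
\end{proof}

\begin{Lem}\label{lem:flip}
In the setting of Proposition~\ref{prop:elementary}, suppose that $X=\{x,y\}$ with $x\ne y$, and that $S$ has no anchored curve. Then a homeomorphism exchanges the sides of $\partial Y$.
\end{Lem}

\begin{proof}
We use a standard absorption argument. Let $D$ be a surface with connected boundary, and suppose a subsurface contains disjoint copies of $D$ converging to one of its ends. Then replacing a disk in that subsurface by $D$ does not change its homeomorphism type. Indeed, shifting the copies identifies the spaces of ends, together with their nonplanar parts, and the genera agree.

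Choose a translate $Y_y$ containing $y$ and disjoint from $Y$, and let $R$ be the region between them. Let $N$ be the set of ends lying in no translate of $Y$. It is closed, invariant and disjoint from $X$. We claim that it is empty.

If $|N|\geq2$, there is a separating curve both of whose sides meet both $X$ and $N$. By \eqref{eq:limit} it is anchored, a contradiction.

Suppose $N=\{z\}$. Take $s$ from Proposition~\ref{prop:elementary}; it is not an annulus. Inside a slab of type $s$ choose a subsurface $D$ with connected boundary and with the same ends and genus. Enlarge $D$ to a subsurface $D'$ with connected boundary containing $z$ but neither $x$ nor $y$. Then $\partial D'$ is essential, and all translates of its other side contain both $x$ and $y$. As $\partial D'$ is not anchored, $X(D')=\{z\}$. Translates of $D$ omit $z$, so $R$ contains disjoint copies of $D$ converging to $z$. Thus stacking $ns$ onto $R$ does not change its type. If $Y_n\subset Y$ cuts off the slab $ns$, it follows that $d(Y_n,Y_y)=d(Y,Y_y)$. So $\ell(ns)\leq2d(Y,Y_y)$ for all $n$, a contradiction.

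Hence $R^*$ is a finite disjoint union of clopen sets, each contained in a translate of $Y$ and disjoint from $X$. Realize each by a subsurface of that translate with connected boundary, planar if its ends are planar. Up to homeomorphism, $R$ is obtained from an annulus by replacing disks with these subsurfaces, and possibly with finitely many one-holed tori. If tori are needed, then $S$ has infinite genus, since otherwise nonseparating curves are anchored. In that case $Y$ has infinite genus, because $N=\emptyset$.

So each of these pieces has disjoint copies converging to $y$. Therefore $Y_y\cup R\cong Y_y\cong Y$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of necessity in the Main Theorem]
Suppose $S$ has no anchored curve, and $G$ acts with a loxodromic on a hyperbolic graph of curves $\Gamma$. The genus of $S$ is zero or infinite. In infinite genus, a graph of curves with a nonseparating vertex has bounded orbits \cite[Proposition 4.2]{DFV}. So any vertex is separating, and it has a side $Y$ with $X(Y)\neq\emptyset$.

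By Proposition~\ref{prop:elementary} there are no independent loxodromics. By Lemmas~\ref{lem:two} and~\ref{lem:flip}, $Y$ is a funnel. Let $s$ be as in Proposition~\ref{prop:elementary}. If $ks+r=r$, then $\ell(nks)\leq\ell(nks+r)+\ell(r)=2\ell(r)$ for all $n$, and so $\ell$ is bounded on all multiples of $s$. This is false, so $Y$ has flux.
\end{proof}

\section{Graphs with loxodromic elements}\label{sec:positive}

The next two propositions complete the proof of the Main Theorem.

\subsection{Anchored curves}

We use the following construction. Let $K$ be a finite-type subsurface with essential boundary and complexity at least two that meets all of its translates. For non-isotopic translates $A,B$ of $K$, let $\pi_A(B)\subset\cc(A)$ be the projection of $\partial B$. These projections satisfy the axioms of Bestvina, Bromberg and Fujiwara \cite[Proposition 2.8]{HQR}. By \cite[Theorems A and B, Definition 4.1]{BBF}, for every large enough $\theta$ there is a hyperbolic space $\mathbb X$ with an isometric $G$-action such that:
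\begin{itemize}
\item $\mathbb X$ is obtained from the disjoint union of the graphs $\cc(A)$ by adding edges of a fixed length, and each $\cc(A)$ is isometrically embedded;
\item $\pi_A(B)$ and $\pi_B(A)$ are joined by edges whenever $\pi_W(A)\cup\pi_W(B)$ has diameter at most $\theta$ for all translates $W\neq A,B$.
\end{itemize}

\begin{Prop}
If $c$ is anchored, then $G\cdot c$ is the vertex set of a hyperbolic graph on which $G$ acts with two independent loxodromics.
\end{Prop}

\begin{proof}
Choose $K$ so large that $c\in\cc(K)$ and every translate of $c$ meets $K$. Then $K$ meets all of its translates, and $c$ has a projection to each of them. Let $o\in\mathbb X$ be the copy of $c$ in $\cc(K)$.

Let $h\in G$ fix $c$. If $hK$ is isotopic to $K$, then $ho=o$. Otherwise we use that $\partial K$ and $\partial(hK)$ are disjoint from $c$. Their projections to any third translate are uniformly close to that of $c$. So for large $\theta$ there is an edge from $\pi_K(hK)$ to $\pi_{hK}(K)$. These two sets are uniformly close to $o$ and $ho$ respectively. Thus the stabilizer of $c$ moves $o$ a bounded distance.

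The action on $\mathbb X$ is cobounded. Fix a large $R$, and join $gc$ to $g'c$ whenever $d(go,g'o)\leq R$. Subdividing geodesics of $\mathbb X$ shows that this graph is connected, and that the coarsely defined equivariant map $gc\mapsto go$ is a quasi-isometry. Independent pseudo-Anosov maps of $K$ give independent loxodromics.
\end{proof}

\subsection{Funnels}

\begin{Prop}
If $Y$ is a funnel with flux, then $G\cdot\partial Y$ is the vertex set of a graph quasi-isometric to $\br$ on which $G$ acts with a loxodromic.
\end{Prop}

\begin{proof}
Not all slabs are annuli, so $\partial Y$ is essential. The element $s$ of Definition~\ref{def:funnel} has infinite order in the Grothendieck group of $M$. Hence there is an additive map $\varphi\colon M\to\br$ with $\varphi(s)=1$.

Every curve in $G\cdot\partial Y$ bounds an $x$-translate. Given $x$-translates $Y_1,Y_2$, choose a third one in the interior of both, cutting off slabs $s_1,s_2$. Put
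\[
\Delta(\partial Y_1,\partial Y_2)=\varphi(s_1)-\varphi(s_2).
\]
Shrinking the third translate adds the same slab to $s_1$ and $s_2$. So $\Delta$ does not depend on the choice, nor on the representatives of the two curves. It is $G_x$-invariant and satisfies $\Delta(a,b)+\Delta(b,c)=\Delta(a,c)$. An element outside $G_x$ reverses the order of each nested pair and preserves the type of its slab, so it changes the sign of $\Delta$. Hence $|\Delta|$ is $G$-invariant.

Join $a$ and $b$ when $|\Delta(a,b)|\leq1$. The map $g\mapsto\Delta(\partial Y,g\,\partial Y)$ is a homomorphism $G_x\to\br$ whose image contains $1$. So the graph is connected, $\Delta(\partial Y,\cdot)$ is a quasi-isometry to $\br$, and any element mapping to $1$ is loxodromic.
\end{proof}

\section{Balanced roses}\label{sec:roses}

In this section we fix a family of subsurfaces, called \emph{large}. We assume that it is invariant under isotopy, that a subsurface containing a large one is large, and that \emph{any two large subsurfaces intersect}.

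A \emph{net} is a finite connected $1$-complex, piecewise smoothly embedded in $S$. Its \emph{faces} are its complementary components. The \emph{core} of a face is what remains of it after an open regular neighborhood of the net is removed. A net is \emph{balanced} if it meets every large subsurface or, equivalently, if no core is large. A net containing a balanced net is balanced.

A \emph{rose} is a net with one vertex. Let $\cR$ be the graph whose vertices are isotopy classes of balanced roses, two being adjacent if one is isotopic to a subrose of the other. Isotopies may move the vertex.

A \emph{spine} of a net $H$ is a tree $T\subset H$ containing all points of valence at least three. Collapsing $T$ and deleting any dangling arcs gives a rose $H/T$, well defined up to isotopy. It is balanced if $H$ is. If $H'\subset H$ is a net and $T\cap H'$ is a tree, then $H'/(T\cap H')$ is a subrose of $H/T$.

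\begin{Lem}[Exchange]\label{lem:exchange}
Let $H_1,H_2$ be balanced nets with spines $T_1,T_2$. Suppose there are a tree $T\subset T_1\cap T_2$ and a large subsurface $L$ with $(H_1\cup H_2)\cap L\subset T$. Then $d_\cR(H_1/T_1,H_2/T_2)\leq4$.
\end{Lem}

\begin{proof}
As $H_1$ is balanced, $T$ meets the interior of $L$. Shrink $L$ by an isotopy, pushing a finger from each boundary component, until every component of $\partial L$ crosses $T$. Then $H=T\cup\partial L$ is a net with spine $T$.

A face of $H$ either is disjoint from $L$, or lies in $L\setminus T$ and hence in a face of $H_1$. In neither case does it contain a large subsurface, so $H$ is balanced. For $i=1,2$, the tree $T_i$ is a spine of $H_i\cup\partial L$, and the resulting rose contains both $H_i/T_i$ and $H/T$.
\end{proof}

Consider balanced roses with a common vertex $p$, in general position: away from $p$ they meet in finitely many transverse double points. We do not assume minimal position. Order and orient the loops of each rose, so that it becomes a closed path.

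Let $b$ be an initial segment of such a rose $\beta$. Remove from each complete loop of $b$ a small open interval, a \emph{gap}, lying after the last crossing on that loop. This leaves a tree $b^\circ$. For a second rose $\alpha$, put
\[
\sur{\alpha}{b}=(\alpha\cup b)/b^\circ .
\]
This vertex of $\cR$ does not depend on the position of the gaps. Let $A(\alpha,\beta)$ be the set of all $\sur\alpha b$ and $\sur\beta a$, where $a$ and $b$ range over the initial segments of $\alpha$ and $\beta$.

As $b$ grows, $\sur\alpha b$ starts at $\alpha$ and ends at a rose containing $\beta$. It changes in two ways. When the tip of $b$ returns to $p$, a loop is added. When the tip reaches a crossing, one loop is replaced by two. The old loop can be pushed off the tip, so the old and new roses lie in a common rose. Thus $A(\alpha,\beta)$ contains $\alpha$ and $\beta$, and is connected by steps of length at most $2$.

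\begin{Lem}[Slim triangles]\label{lem:slim}
For balanced roses $\alpha,\beta,\omega$ as above, $A(\alpha,\beta)$ lies in the $12$-neighborhood of $A(\alpha,\omega)\cup A(\omega,\beta)$.
\end{Lem}

\begin{proof}
By symmetry it suffices to consider $\sur\alpha b$. If $b$ is balanced, then $b/b^\circ$ is a balanced subrose of both $\sur\alpha b$ and $\sur\omega b$, and we are done.

Otherwise, let $a$ be the shortest initial segment of $\alpha$ such that $a\cup b$ is balanced. Its tip lies on $b$. Write $a=a^-\cup e$, where $e$ is a short terminal arc meeting the other roses only at the tip. By minimality some large $L$ is disjoint from $a^-\cup b$. Let $e'\subsetneq e$ be a terminal subarc containing $e\cap L$. If the tip is $p$, put the last gap of $a$ in $e\setminus e'$. Apply Lemma~\ref{lem:exchange} with
\[
H_1=H_2=a\cup b,\qquad T_1=a^\circ,\qquad T_2=b^\circ\cup e',\qquad T=e'.
\]
The two resulting roses are subroses of $\sur\beta a$ and $\sur\alpha b$. So $d_\cR(\sur\alpha b,\sur\beta a)\leq6$.

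Now let $w$ be the shortest initial segment of $\omega$ such that $a\cup w$ or $b\cup w$ is balanced. We show that in the first case $d_\cR(\sur\beta a,\sur\omega a)\leq6$. In the second case the same argument gives $d_\cR(\sur\alpha b,\sur\omega b)\leq6$, and either bound proves the lemma.

If $w=\{p\}$, then $a$ is balanced and $a/a^\circ$ is a common subrose. Otherwise the tip of $w$ lies on $a$, and we write $w=w^-\cup f$ with $f$ a short terminal arc. Some large $L'$ is disjoint from $b\cup w^-$. Let $f'\subsetneq f$ be a terminal subarc containing $f\cap L'$. Since $p\notin L'$, we may put the gaps of $a$ outside $L'$. Apply Lemma~\ref{lem:exchange} to $L'$ with
\[
H_1=a\cup b\cup f',\qquad H_2=a\cup w,\qquad T_1=T_2=T=a^\circ\cup f'.
\]
The two resulting roses are subroses of $\sur\beta a$ and $\sur\omega a$, which gives the bound.
\end{proof}

\section{Theorem \ref{thm:uniform}}\label{sec:uniform}

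Fix $\cv$, and let $d$ be the distance in $\Gamma(\cv)$. From now on \emph{bounded} means bounded by a universal constant, and \emph{$k$-bounded} means bounded by a function of $k$ alone. The \emph{size} of a finite $1$-complex is its number of cells. A compact surface of bounded genus with boundedly many boundary components has \emph{bounded complexity}. Up to homeomorphism there are only finitely many complexes of bounded size in such surfaces. We allow $S$ to have finite type until \S\ref{sec:exceptional}.

\subsection{Curves}

\begin{Lem}\label{lem:short}
Let a subsurface $Y$ contain a $1$-complex $\mu$ of size at most $k$ and a simple closed curve $c$. Then a homeomorphism with compact support in the interior of $Y$ takes $c$ to a curve meeting $\mu$ in a $k$-bounded number of points.
\end{Lem}

\begin{proof}
We may assume $Y$ is compact. Enlarge a regular neighborhood of $\mu$, and of the components of $\partial Y$ that it meets, to a subsurface $N$ of $k$-bounded complexity such that each component $B$ of $Y\setminus N$ is attached along a single curve.

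The orbit of a separating $c$ is determined by the genus and the boundary components on one side. Distribute this genus among $N$ and the components $B$. Split each $B$ by a pair of pants into two pieces, possibly disks, one for each side of $c$, and add these pants to $N$. Then $N$ still has $k$-bounded complexity, and it contains a curve in the orbit of $c$. If $c$ is nonseparating, then $N$ or some $B$ contains such a curve. There is a $k$-bounded number of possibilities for $(N,\mu)$ and for the type of a curve in $N$, so the lemma follows.
\end{proof}

\begin{Lem}\label{lem:intersection}
If $a,b\in\cv$ and $i(a,b)\leq k$, then $d(a,b)$ is $k$-bounded. In particular $\Gamma(\cv)$ is connected.
\end{Lem}

\begin{proof}
The curves lie in a compact subsurface $F$ of $k$-bounded complexity, and there is a $k$-bounded number of possible triples $(F,a,b)$. So it suffices to join $a$ to $b$ through their images under the mapping class group of $F$ relative to its boundary. By change of coordinates, some image of $b$ meets $a$ at most twice.

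This group is generated by twists about curves meeting $b$ at most twice. For closed surfaces use the Lickorish generators. By the Birman exact sequence \cite[\S4.2]{FM}, each new boundary component adds a boundary twist and the pushes along a generating set of loops. These loops can be chosen simple and crossing $b$ at most twice, and each push is a product of twists about curves parallel to the loop.

Each generator therefore takes $b$ to a curve meeting $b$ at most four times. So the orbit of $b$ is connected, as in \cite[Lemma 2.1]{Put}.
\end{proof}

\subsection{A criterion for hyperbolicity}

Suppose we have a family of large subsurfaces as in \S\ref{sec:roses} such that:
\begin{enumerate}[(L1)]
\item If the core of a face of a net is not large, then either it is disjoint from a curve of $\cv$, or it is a once-punctured annulus each of whose boundary components is disjoint from a curve of $\cv$.
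\item Every net of size at most $k$ lies in a balanced net of $k$-bounded size.
\end{enumerate}

\begin{Lem}\label{lem:hybrid}
If $c,c'\in\cv$ each meet a balanced net of size at most $k$ in at most $k$ points, then $d(c,c')$ is $k$-bounded.
\end{Lem}

\begin{proof}
Let $Z_1,\dots,Z_m$ be the cores, taken so that $c$ and $c'$ do not cross outside them. Suppose a core is a once-punctured annulus as in (L1). Systems of boundedly many arcs in it come in boundedly many classes up to boundary twisting. So after an isotopy $c$ and $c'$ cross a $k$-bounded number of times in it, apart from crossings in two boundary collars. Replace this core by the two collars. Now the closure $Y_j$ of $S\setminus Z_j$ is connected and contains a curve of $\cv$, for every $j$.

We replace $c$ by $c'$ in one $Z_j$ at a time. Let $\nu_j$ be the union of all the $\partial Z_i$, the parts of $c$ and $c'$ outside the $Z_i$, the part of $c'$ in $Z_1\cup\dots\cup Z_j$, and the part of $c$ in $Z_{j+1}\cup\dots\cup Z_m$. Each $\nu_j$ has $k$-bounded size, $c\subset\nu_0$, $c'\subset\nu_m$, and $\nu_{j-1}\cap Y_j=\nu_j\cap Y_j$.

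Put $c_0=c$. Inductively, Lemma~\ref{lem:short} gives $c_j\in\cv$ inside $Y_j$ meeting $\nu_{j-1}\cup c_{j-1}$, and hence also $\nu_j$, in a $k$-bounded number of points. Since $m$ is $k$-bounded, we conclude by applying Lemma~\ref{lem:intersection} along $c_0,\dots,c_m,c'$.
\end{proof}

For a balanced net $\mu$ of bounded size, let $v(\mu)\in\cv$ be a curve meeting $\mu$ boundedly many times. It exists by Lemma~\ref{lem:short}, and is well defined up to bounded distance by Lemma~\ref{lem:hybrid}. Call two such nets \emph{close} if their images under $v$ are at bounded distance. By the same two lemmas,
\begin{equation}\label{eq:close}
\text{two balanced nets whose union has bounded size are close.}
\end{equation}
Suppose finally that each balanced rose has a \emph{model}, which is a balanced net of bounded size, such that:
\begin{enumerate}[(L1)]
\setcounter{enumi}{2}
\item Adjacent roses have close models.
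\item If $c\in\cv$ meets a balanced net $H$ with spine $T$ in at most $k$ points, then the model of $H/T$ is close to a balanced net of bounded size that meets $c$ in a $k$-bounded number of points.
\end{enumerate}

\begin{Prop}\label{prop:criterion}
If (L1)--(L4) hold, then $\Gamma(\cv)$ is hyperbolic with a universal constant.
\end{Prop}

\begin{proof}
We use the guessing geodesics lemma \cite[Proposition 3.1]{Bow}. Suppose each pair of vertices $c,c'$ of a connected graph lies in a connected subgraph $B(c,c')$. Suppose that $B(c,c')$ has diameter at most $D$ when $d(c,c')\leq1$, and always lies in the $D$-neighborhood of $B(c,c'')\cup B(c'',c')$. Then the graph is hyperbolic, with a constant depending only on $D$.

Let $\psi$ send a vertex of $\cR$ to the image of its model under $v$. By (L3), $\psi$ is Lipschitz with bounded constant. By (L4) and Lemma~\ref{lem:hybrid},
\begin{equation}\label{eq:near}
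|c\cap H|\leq k\quad\Longrightarrow\quad d(c,\psi(H/T))\text{ is $k$-bounded.}
\end{equation}
Fix representatives of the countably many curves of $\cv$, pairwise in minimal position, and a point $p$ on none of them. By (L2), $c\cup\{p\}$ lies in a balanced net of bounded size. Collapsing a maximal tree to $p$ within a thin neighborhood of this net gives a balanced rose $\alpha_c$ at $p$ that meets $c$ boundedly many times. For adjacent $c,c'$ we similarly get a balanced rose $\omega_{cc'}$ at $p$ that meets $c\cup c'$ boundedly many times. Perturb all these roses, one at a time, into general position.

Let $B(c,c)=\{c\}$. For $c\neq c'$ let $B(c,c')$ be the neighborhood of $\psi(A(\alpha_c,\alpha_{c'}))$ of a suitable bounded radius. It is connected, and it contains $c$ and $c'$ by \eqref{eq:near}. Lemma~\ref{lem:slim} gives the condition on triples.

If $c$ and $c'$ are adjacent, the same lemma shows that $B(c,c')$ lies within bounded distance of
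\[
\psi(A(\alpha_c,\omega_{cc'}))\cup\psi(A(\omega_{cc'},\alpha_{c'})).
\]
By \eqref{eq:near}, the first set lies within bounded distance of $c$, and the second within bounded distance of $c'$.
\end{proof}

\subsection{Sets of curves without walls}

A \emph{wall} is a decomposition of $S$ into two subsurfaces, with the same boundary and disjoint interiors, neither of which contains a curve of $\cv$.

\begin{Prop}\label{prop:nowall}
If $\cv$ has no wall, then $\Gamma(\cv)$ is hyperbolic with a universal constant.
\end{Prop}

\begin{proof}
\emph{Case 1: $\cv$ contains the nonseparating curves.}

In infinite genus, $\Gamma(\cv)$ has diameter at most two. In finite genus, call a subsurface large if it has the same genus as $S$. The complement of a core is connected. If the core is not large, its complement has positive genus or disconnected boundary, and so contains a nonseparating curve. This gives (L1). A nonseparating curve is balanced, so (L2) follows from Lemma~\ref{lem:short}.

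Let $\widehat S$ be the closed surface obtained by filling in the ends. A net is balanced exactly when it does not lie in a disk of $\widehat S$. So a balanced rose has a balanced loop, which we take as its model. Then (L3) follows from \eqref{eq:close}. A loop of $H/T$ is isotopic to a cycle in $H$, which gives (L4).

\emph{Case 2: all curves of $\cv$ are separating.}

Call a clopen set $A\subset E$ \emph{poor} if some subsurface $U$ with $U^*\supset A$ contains no curve of $\cv$. Clopen subsets of poor sets are poor.

\emph{Claim: $A$ and $E\setminus A$ are not both poor.}

Suppose they are, with corresponding subsurfaces $U_1$ and $U_2$. Choose a compact subsurface $F$ containing $\partial U_1\cup\partial U_2$ in its interior, such that each complementary component $V$ has connected boundary and a nonempty set of ends lying in $A$ or in $E\setminus A$. Cut $F$ along disjoint simple closed curves into two planar pieces, one adjacent to the components of each kind. Attaching these components divides $S$ into two subsurfaces. As there is no wall, one of them contains some $c\in\cv$. Say it is the subsurface $Y$ with $Y^*=A$.

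The complement of $Y$ is connected, so one side of $c$ lies in $Y$. Let $\Delta\subset F\cap Y$ be a planar subsurface bounded by the curves $\partial V$ with $V^*\subset A$ and by one further curve. Since $F\cap Y$ is planar, a compactly supported change of coordinates moves $c$ into the union of $\Delta$ and these components $V$. Now these components lie in $U_1$, and $F\cap U_1$ is connected. So a homeomorphism supported in $F$ moves $\Delta$ into $U_1$. Hence $U_1$ contains a curve of $\cv$, a contradiction. This proves the claim.

Extend the poor sets to a maximal family of clopen sets in which no two members, equal or not, cover $E$. Call its members \emph{light} and the other clopen sets \emph{heavy}. By maximality, clopen subsets of light sets are light, and exactly one of $A$ and $E\setminus A$ is light. In particular, any two heavy sets intersect. Call a subsurface large if its set of ends is heavy. Every large subsurface contains a curve of $\cv$, and the complement of a core that is not large is large. This gives (L1).

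If all clopen neighborhoods of some end are heavy, then $\Gamma(\cv)$ has diameter at most two. So by compactness we may assume that $E$ has a finite partition into light sets. We will use the following observation.
\begin{itemize}
\item[($*$)] A finite sequence of disjoint light sets with heavy union can be divided into three consecutive groups, possibly empty, each with light union.
\end{itemize}
To see this, cut just before and just after the last term of the shortest initial segment with heavy union.

In particular, $E=A_1\sqcup A_2\sqcup A_3$ with each $A_i$ light. By Lemma~\ref{lem:short} we can add to any net a curve cutting off $A_1$, a curve cutting off $A_2$, and connecting arcs, while controlling the size. The ends of each face then lie in a single $A_i$. This gives (L2).

It remains to define models. A \emph{flower} at $p$ is a finite set of subsurfaces with connected boundary, called \emph{petals}, that share the boundary point $p$ and are otherwise disjoint. We require that each petal has a light set of ends and that the union of these sets is heavy. A regular neighborhood $N$ of a flower consists of a round disk about $p$ and the thickened petals. By ($*$), three radii running between the petals divide $N$ into three pieces with light sets of ends. The union of $\partial N$ and three such radii is a \emph{wheel} of the flower. It is a balanced net of bounded size.

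If $\Phi'\subset\Phi$ are flowers, then their wheels are close. Indeed, draw the neighborhood $N'$ of $\Phi'$ inside the interior of $N$. Then $\partial N'$ crosses each radius of the wheel of $\Phi$ once, and \eqref{eq:close} applies.

A flower \emph{fits} a balanced rose $\Lambda$ with vertex $p$ if its petals meet $\Lambda$ only at $p$ and together contain all the ends. One petal in each face gives such a flower. We claim that any two flowers fitting $\Lambda$ have close wheels. By ($*$), color the faces with three colors so that the ends of each color form a light set. Pass from the first flower to the second in three steps, replacing the petals of one color at each step. The petals of the other two colors have a heavy set of ends, so they form a common subflower. This proves the claim.

Take as the model of $\Lambda$ a wheel of any flower fitting it. A flower fitting a rose also fits its balanced subroses, so (L3) holds.

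For (L4), choose in each core of $H$ a subsurface with connected boundary containing all the ends of the core, and join it to $T$ by an arc in the face. At most $k+1$ faces meet $c$. By Lemma~\ref{lem:short}, we can arrange that these boundaries and arcs meet $c$ in a $k$-bounded total number of points. After $T$ is collapsed, they determine a flower fitting $H/T$. Its wheel can be drawn along these boundaries, these arcs and $T$, passing boundedly many times along each edge. So it meets $c$ in a $k$-bounded number of points.
\end{proof}

\subsection{An exceptional case in genus one}\label{sec:exceptional}

Pairs of pants are not witnesses, so a wall does not always give two disjoint witnesses.

\begin{Prop}\label{prop:exceptional}
Suppose $S$ has infinite type, and $\cv$ has a wall but no two disjoint witnesses. Then $\Gamma(\cv)$ is hyperbolic with a universal constant.
\end{Prop}

\begin{proof}
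We first describe $S$ and $\cv$. No curve of $\cv$ can be isotoped off the common boundary of the two sides of a wall. Hence each side contains a witness, unless it is a compact pair of pants or a once-punctured annulus. So every wall has a side of one of these two kinds. In particular the boundary curves of a wall are nonseparating, and the curves of $\cv$ are separating.

Suppose a side is a compact pair of pants. A curve with a side of genus at least two can be moved off it by a compactly supported homeomorphism. So $S$ has genus two, and both sides of every curve of $\cv$ have genus one. Now cut $S$ along three curves into two planar pieces, both having ends. This is a wall of neither kind, a contradiction.

So every wall has a side that is a once-punctured annulus. Let $z$ be such a puncture. A curve with $z$ on a side of positive genus can be moved off this annulus. So for every curve of $\cv$, the side containing $z$ is planar.

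The boundary of a one-holed torus whose only end is $z$ does not define a wall, so it is disjoint from some $c\in\cv$. By the previous paragraph, $c$ lies inside this subsurface, bounds a compact one-holed torus, and has planar other side. So $S$ has genus one, and $\cv$ contains the boundaries of all compact one-holed tori.

Call the region between two disjoint nonseparating curves a \emph{band}. A band without $z$ contains no curve of $\cv$. No other puncture $z'$ has this property, since otherwise two complementary bands separating $z$ from $z'$, each with at least two ends, would form a wall. It follows that a band containing $z$ and another end is not a side of a wall. So it contains a curve of $\cv$.

Call a clopen set heavy if it contains $z$ and another end, or if it equals $E\setminus\{z\}$. Call a subsurface large if it has genus one, or if it contains a nonseparating curve and has a heavy set of ends. Any two large subsurfaces intersect.

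A core that is not large is either a disk in the torus $\widehat S$, or a band whose complement has a heavy set of ends. By the above it is disjoint from a curve of $\cv$, unless it is an annulus punctured only at $z$. Every nonseparating curve lies in a compact one-holed torus, so (L1) holds. Two curves crossing once form a balanced net. We can add the first to a given net by Lemma~\ref{lem:short}, and choose the second to cross each resulting edge at most once. This gives (L2).

Let $\Lambda$ be a balanced rose. It has a nonseparating loop $\lambda$. If another loop crosses $\lambda$, take these two loops as the model. Otherwise every other loop cuts a disk off the annulus $\widehat S\setminus\lambda$, and what remains is a face whose core $Z$ is a band. The set $Z^*$ is not heavy, which leaves two possibilities.
\begin{itemize}
\item $Z$ omits $z$ and another end. These ends are cut off by at most two loops, which together with $\lambda$ form a balanced subrose. Take it as the model.
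\item $Z^*=\{z\}$. Take as the model the union of $\partial Z$ and a short arc through the vertex joining its two components. Its faces are the interior of $Z$ and a disk in $\widehat S$, so it is balanced.
\end{itemize}
Let $\Lambda\subset\Lambda'$. If we use thin regular neighborhoods, a model of the last kind, for either rose, meets each loop of $\Lambda'$ at most three times. If both models are of the last kind, the two cores can be taken nested. So the union of the two models always has bounded size, which gives (L3). The model of $H/T$ can be drawn passing boundedly many times along each edge of $H$, which gives (L4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Connectedness is Lemma~\ref{lem:intersection}. If there are no two disjoint witnesses, apply Proposition~\ref{prop:nowall} or~\ref{prop:exceptional}.

The converse is the argument of \cite[\S5]{MS}. Let $W_1,W_2$ be disjoint witnesses. If one is an annulus, we may replace the other by a non-annular subsurface adjacent to it. So assume $W_2$ is not an annulus. Let $f_i$ be a pseudo-Anosov map or Dehn twist supported on $W_i$, and let $c\in\cv$.

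Projection to $\cc(W_i)$ is coarsely Lipschitz on $\Gamma(\cv)$. Projection to $W_2$ bounds $|n|$ linearly in terms of $d(c,f_1^mf_2^nc)$. Projection to $W_1$ then bounds $|m|$ linearly in terms of this distance and $|n|$. Since $f_1$ and $f_2$ commute, $(m,n)\mapsto f_1^mf_2^nc$ is a quasi-isometric embedding.
\end{proof}

\section{Separating curve graphs}\label{sec:sep}

We use that $\sep_2$ is connected for surfaces of finite type \cite[Theorem 2 and \S5]{DFV}.

\begin{Lem}\label{lem:edges}
In $\sep_2(S,\cp)$ and in $\mix(S,\cp)$, vertices $a,b$ with $i(a,b)\leq k$ are at $k$-bounded distance. So each graph is uniformly quasi-isometric to $\Gamma(\cv)$, where $\cv$ is its vertex set.
\end{Lem}

\begin{proof}
Consider $\sep_2(S,\cp)$ first. The sides of $a$ and $b$ sort the members of $\cp$ into at most four classes. In each class with more than five members, merge members until five remain. This gives a collection $\cp'$ with at most twenty members such that $\sep_2(S,\cp')$ is a subgraph of $\sep_2(S,\cp)$ containing $a$ and $b$.

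The two curves lie in a compact subsurface $F$ of $k$-bounded complexity whose complementary components have connected boundary and meet at most one member of $\cp'$ each. They are joined in the corresponding graph $\sep_2$ of $F$, and there is a $k$-bounded number of configurations. This proves the first case.

For $\mix(S,\cp)$, call a set of $\min(5,|\cp|)$ ends taken from distinct members of $\cp$ a \emph{sample}. Viewing a sample $Q$ as a collection of singletons, we have $\sep_2(S,Q)\subset\mix(S,\cp)$. Choose a sample $Q$ containing two ends on one side of $a$. Then $a$ is disjoint from a vertex of $\sep_2(S,Q)$. Choose $Q'$ likewise for $b$.

We can pass from $Q$ to $Q'$ through samples in at most five steps, changing one end each time. The graphs of consecutive samples share a vertex, namely a curve separating two common ends from the remaining ones. By Lemma~\ref{lem:short}, all these vertices can be chosen with $k$-bounded intersection numbers. The first case now applies to each sample.
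\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Divide $S$ into two subsurfaces with the same boundary. One of them contains ends from two different members of $\cp$. It therefore contains a curve cutting off small neighborhoods of these two ends, and this curve is a vertex of $\mix(S,\cp)$. If three members are singletons, we can take the two ends among them, and the curve is a vertex of $\sep_2(S,\cp)$. So in these cases there is no wall, and Proposition~\ref{prop:nowall} and Lemma~\ref{lem:edges} give uniform hyperbolicity.

A compact $\pi_1$-injective subsurface separating the members of $\cp$ from one another is a witness for $\mix(S,\cp)$. Its pseudo-Anosov maps are therefore loxodromic.

Finally, suppose at most two members are singletons. Choose a separating curve $\gamma$ that splits every other member and has at most one singleton on each side. Neither side contains two members of $\cp$, so every vertex of $\sep_2(S,\cp)$ crosses $\gamma$. Thus an annulus around $\gamma$ is a witness. One side has at least three ends, so it contains a four-holed sphere adjacent to this annulus that is also a witness. As in the proof of Theorem~\ref{thm:uniform}, $\bz^2$ embeds quasi-isometrically.
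\end{proof}

\section{A low-index case}\label{sec:low}

Conjecture 9.1 of \cite{DFV} predicts that if $\fii(S)=1$, then all orbits in all graphs of curves are bounded. Mann and Rafi \cite[\S3]{MR2} constructed a planar surface $S$ with the following properties. There is a $G$-fixed end $x$ in the closure of every orbit of ends, and there is an infinite clopen set $A\not\ni x$ such that $E\setminus A$ contains no clopen copy of $A$.

\begin{Cor}\label{cor:conj}
This surface has $\fii(S)=1$, and $\mcg(S)$ acts on a hyperbolic graph of curves with two independent loxodromics.
\end{Cor}

\begin{proof}
Every nonempty closed invariant set contains $x$. In a finite invariant collection of disjoint nonempty closed sets, the members omitting $x$ have closed invariant union, so there are none. Hence $\fii(S)=1$.

By the Main Theorem it suffices to show that a curve separating $A$ from $E\setminus A$ is anchored. If it is not, it has a side $Y$ with $X(Y)\neq\emptyset$, and so $x\in X(Y)$. Either $Y^*=A$, or $x\in Y^*$ and the translates of $Y^*$ cover $E$. In both cases $A$ is a finite disjoint union of clopen sets, each lying in a translate of $Y^*$. Each of these has translates arbitrarily near $x$, and they omit $x$. Choosing such translates successively, disjoint from $A$ and from each other, gives a clopen copy of $A$ in $E\setminus A$. This is a contradiction.
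\end{proof}

\end{document}
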